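\documentclass[10pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[margin=22mm]{geometry}
\usepackage{enumitem}
\setenumerate{leftmargin=*,label=\textup{(\alph*)}}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\ge0}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\aslt}{\widehat{\mathfrak{sl}}_3}
\newcommand{\UBP}{\mathsf{BP}^{\kk}}
\newcommand{\SBP}{\mathsf{BP}_{\kk}}
\newcommand{\Uaff}{\mathsf{V}^{\kk}(\slt)}
\newcommand{\Saff}{\mathsf{L}_{\kk}(\slt)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vac}{\lvert0\rangle}
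\newcommand{\covac}{\langle0\rvert}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mthm}{Main Theorem}

\begin{document}

\title[A short proof of the Bershadsky--Polyakov classification]{A short proof of the relaxed highest-weight classification for admissible-level Bershadsky--Polyakov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehily, Kawasetsu and Ridout classified the simple relaxed highest-weight modules of the simple Bershadsky--Polyakov algebras at admissible nonintegral levels. The hard step is to show that each simple highest-weight module is the minimal reduction of a module of the simple affine vertex algebra of $\slt$. We prove this in about a page, at every noncritical level outside $\NN$, using a single three-dimensional Heisenberg algebra. The rest of their results (rationality in category $\mathscr{O}$, the relaxed families and the nonsemisimple modules) then follow quickly by keeping track of the roots of a cubic polynomial.
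\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Minimal quantum hamiltonian reduction turns the universal affine vertex algebra $\Uaff$ into the Bershadsky--Polyakov algebra $\UBP$ \cite{Pol,Ber,KRW}. Denote their simple quotients by $\Saff$ and $\SBP$. The highest-weight $\SBP$-modules were determined with explicit singular vectors by Arakawa \cite{Ara13}, for $\kk+\frac32\in\NN$, and by Adamovi\'c and Kontrec \cite{AK}, for $\kk=-\frac53$ and $-\frac94$. Fehily, Kawasetsu and Ridout \cite{FKR} then treated all admissible nonintegral levels and included the relaxed highest-weight modules. The crux of their work is that reduction produces \emph{all} the simple highest-weight $\SBP$-modules. Their proof of this combines the weight of the affine singular vector, an analysis of Poincar\'e--Birkhoff--Witt monomials, and explicit BRST cocycles for the charged generators of $\UBP$.

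Other approaches are now available. Adamovi\'c, Kawasetsu and Ridout \cite{AKR} reproved the classification for levels with denominator at least $3$, using inverse reduction and the representation theory of the $W_3$ minimal models. Adamovi\'c, Creutzig and Genra \cite{ACG} used screening operators and explicit formulae to embed $\Saff$, for $\kk\notin\NN$, into the tensor product of $\SBP$ with free fields. This gives another way to lift $\SBP$-modules to $\Saff$-modules. One may also pass to finite W-algebras, because reduction commutes with taking Zhu algebras \cite{Ara15,AvE}.

Here we give a direct proof that needs none of these tools. It never uses the weight of a singular vector, a cocycle for a generator, or a free-field realisation.

\subsection{Results}

Put $t=\kk+3$ and assume throughout that $t\ne0$. Let $\cL_\lambda$ be the simple highest-weight $\aslt$-module of level $\kk$ whose highest weight has Dynkin labels $\lambda=[\lambda_0,\lambda_1,\lambda_2]$. Let $H^0$ be the minimal reduction functor.

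\begin{mthm}\label{m1}
Let $\kk\notin\NN$ and $\lambda_0\notin\NN$. Then $H^0(\cL_\lambda)$ is a $\SBP$-module if and only if $\cL_\lambda$ is an $\Saff$-module. Every simple untwisted highest-weight $\SBP$-module is therefore the reduction of a simple highest-weight $\Saff$-module.
\end{mthm}

For admissible nonintegral $\kk$, this is the first main theorem of \cite{FKR}. The proof given here also covers nonadmissible levels, a possibility raised at the end of that paper.

In the remaining statements, $\kk$ is admissible and nonintegral: $t=\uu/\vv$ with $\uu\ge3$ and $\vv\ge2$ coprime. Let $\mathsf{P}^\ell$ be the set of triples in $\NN$ with sum $\ell$ and define
\[
\Sigma=\{\lambda=\lambda^I-t\lambda^F:\lambda^I\in\mathsf{P}^{\uu-3},\ \lambda^F\in\mathsf{P}^{\vv-1},\ \lambda^F_0\ne0\},
\qquad
\Gamma=\{\lambda\in\Sigma:\lambda^F_1\ne0\}.
\]
We shall need three operations on weights:
\begin{equation}\label{eq:ops}
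\tau\lambda=[\lambda_2-t,\lambda_0,\lambda_1+t],\qquad
\lambda'=[\lambda_2-t,\lambda_1,\lambda_0+t],\qquad
\lambda^*=[\lambda_0,\lambda_2-t,\lambda_1+t].
\end{equation}
They permute the labels of $\lambda^I$ and replace $\lambda^F$ by $[\lambda^F_2+1,\lambda^F_0,\lambda^F_1-1]$, $[\lambda^F_2+1,\lambda^F_1,\lambda^F_0-1]$ and $[\lambda^F_0,\lambda^F_2+1,\lambda^F_1-1]$, respectively. All three therefore preserve $\Gamma$, and the second also preserves $\Sigma$. As $\tau^3=1$, the first defines an action of $\ZZ_3$. Write $\gamma$ for conjugation and $\sigma$ for spectral flow. For $\lambda\in\Sigma$, set $\cH_\lambda=H^0(\cL_\lambda)$ and $\cH^\tw_\lambda=\sigma^{1/2}(\cH_\lambda)$. Their highest weights are given in \eqref{eq:hw} and \eqref{eq:twhw}.

\begin{mthm}\label{m2}
Let $\kk$ be admissible and nonintegral.
\begin{enumerate}
\item The maps $\lambda\mapsto\cH_\lambda$ and $\lambda\mapsto\cH^\tw_\lambda$ are bijections from $\Sigma$ to the isomorphism classes of simple untwisted and simple twisted highest-weight $\SBP$-modules, respectively.
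\item All highest-weight $\SBP$-modules, untwisted or twisted, are simple, and $\SBP$ is rational in category $\mathscr{O}$.
\item $\gamma(\cH_\lambda)\cong\cH_{[\lambda_0,\lambda_2,\lambda_1]}$. The module $\gamma(\cH^\tw_\lambda)$ is highest-weight exactly when $\lambda^F_1=0$, and it is then $\cH^\tw_{\lambda'}$.
\item Each of $\sigma(\cH_\lambda)$ and $\sigma(\cH^\tw_\lambda)$ is highest-weight exactly when $\lambda^F_1=0$. They are then $\cH_\mu$ and $\cH^\tw_\mu$, with $\mu=[\lambda_2-t,\lambda_0+t,\lambda_1]$.
\end{enumerate}
\end{mthm}

\begin{mthm}\label{m3}
Let $\kk$ be admissible and nonintegral.
\begin{enumerate}
\item Up to isomorphism and without repetition, the simple twisted relaxed highest-weight $\SBP$-modules with finite-dimensional weight spaces are the $\cH^\tw_\lambda$ with $\lambda\in\Sigma$, the $\gamma(\cH^\tw_\lambda)$ with $\lambda\in\Gamma$, and one family $\cR_{[j],\lambda}$ for each orbit in $\Gamma/\ZZ_3$. The $\ZZ_3$-action is free.
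\item In such a family, $[j]$ runs over all but three elements of $\CC/\ZZ$. The exceptions are the cosets of the charges of the highest-weight vectors of $\cH^\tw_\lambda$, $\cH^\tw_{\tau\lambda}$ and $\cH^\tw_{\tau^2\lambda}$.
\item $\gamma(\cR_{[j],\lambda})\cong\cR_{[-j],\lambda^*}$. No nontrivial spectral flow of $\cR_{[j],\lambda}$ is relaxed highest-weight.
\end{enumerate}
\end{mthm}

\begin{mthm}\label{m4}
Let $\kk$ be admissible and nonintegral, let $\lambda\in\Gamma$, and let $j$ be the charge of the highest-weight vector of $\cH^\tw_\lambda$. There are twisted relaxed highest-weight $\SBP$-modules $\cR^\pm_{[j],\lambda}$ with nonsplit exact sequences
\[
0\to\gamma(\cH^\tw_{\lambda^*})\to\cR^+_{[j],\lambda}\to\cH^\tw_\lambda\to0,
\qquad
0\to\cH^\tw_\lambda\to\cR^-_{[j],\lambda}\to\gamma(\cH^\tw_{\lambda^*})\to0.
\]
In particular, $\SBP$ has nonsemisimple modules whenever $\vv\ge3$.
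\end{mthm}

These are the other three main theorems of \cite{FKR}. One label differs. The introduction of the arXiv version of \cite{FKR} gives $[\lambda_2-t,\lambda_0+t,\lambda_1]$ for the conjugate family, a weight that need not lie in $\Gamma$. Its Section~4.3 has $\lambda'$, which agrees with our statement because $\lambda^*=\tau(\lambda')$.

No result of \cite{FKR} is used below. Apart from standard vertex algebra theory, we rely on the three published results recorded as Theorems~\ref{thm:zhu}, \ref{thm:qhr} and \ref{thm:adm}. They are inputs to \cite{FKR} as well, and none of them says which highest-weight modules descend to $\SBP$.

\subsection{Outline}

Section~\ref{sec:bp} fixes conventions. In Section~\ref{sec:zhu}, we attach a cubic polynomial to each simple weight module of the twisted Zhu algebra. A short faithfulness lemma then does the work of the coherent families and the noetherian argument of \cite{FKR}. This lemma is a familiar property of generalised Weyl algebras \cite{Bav,Hod}.

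Section~\ref{sec:lift} proves Main Theorem~\ref{m1}. We keep the plan of \cite{FKR}, which is to let a singular vector act on a BRST cocycle and show that the result is not exact. The simplification comes from doing this inside a spectrally flowed top space of $\cL_\lambda$, where only three modes of the positive root vectors matter. They span a Heisenberg algebra whose centre acts injectively. Inverting the highest root vector to split off a Weyl algebra is a known device for finite W-algebras \cite{Pre}, see also \cite{Liu}, and it also underlies inverse reduction \cite{Sem,Ada,ACG}.

The other main theorems are deduced in Section~\ref{sec:class}, and Section~\ref{sec:ex} gives an example.

\section{Bershadsky--Polyakov algebras}\label{sec:bp}

\subsection{Generators and modules}

The algebra $\UBP$ is strongly generated by a Virasoro field $L$ and primary fields $J$, $G^+$ and $G^-$ of conformal weights $1$, $\frac32$ and $\frac32$. With $\kappa=\frac13(2\kk+3)$, the modes of the primaries satisfy
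\begin{equation}\label{eq:cr}
\begin{gathered}
{}[J_m,J_n]=\kappa m\delta_{m+n,0},\qquad [J_m,G^\pm_r]=\pm G^\pm_{m+r},\qquad [G^\pm_r,G^\pm_s]=0,\\
[G^+_r,G^-_s]=3\,{:}JJ{:}_{r+s}-tL_{r+s}+\tfrac32(\kk+1)(r-s)J_{r+s}+\tfrac12(\kk+1)(2\kk+3)(r^2-\tfrac14)\delta_{r+s,0}.
\end{gathered}
\end{equation}
Here $r,s\in\ZZ+\frac12$ on untwisted modules and $r,s\in\ZZ$ on twisted ones.

\begin{definition}
A vector has \emph{weight} $(j,\Delta)$ if $J_0$ and $L_0$ act on it by the \emph{charge} $j$ and the \emph{conformal weight} $\Delta$. A \emph{weight module} is a direct sum of finite-dimensional weight spaces. A weight vector is \emph{relaxed highest-weight} if all positive modes kill it. It is \emph{highest-weight} if, in the twisted case, $G^+_0$ kills it too. The same names are given to the modules that such vectors generate.
\end{definition}

The two notions coincide for untwisted modules. Let $\cH_{j,\Delta}$ be the simple quotient of the untwisted Verma module of highest weight $(j,\Delta)$. By category $\mathscr{O}$ we mean the untwisted weight modules whose conformal weights are bounded below or, in the twisted sector, their images under the functor $\sigma^{1/2}$ defined next.

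\subsection{Automorphisms}

Conjugation and spectral flow by $\ell\in\frac12\ZZ$ are given by
\begin{gather*}
\gamma(J_n)=-J_n,\qquad\gamma(G^\pm_r)=\pm G^\mp_r,\qquad\gamma(L_n)=L_n,\\
\sigma^\ell(J_n)=J_n-\kappa\ell\delta_{n,0},\qquad\sigma^\ell(G^\pm_r)=G^\pm_{r\mp\ell},\qquad\sigma^\ell(L_n)=L_n-\ell J_n+\tfrac12\kappa\ell^2\delta_{n,0}.
\end{gather*}
They satisfy $\gamma\sigma^\ell=\sigma^{-\ell}\gamma$. If $\omega$ is one of these maps, then $\omega(\cM)$ denotes the module $\cM$ with each mode $A$ acting as $\omega^{-1}(A)$. These twists preserve the class of (untwisted and twisted) $\SBP$-modules, see \cite{Li} for spectral flow. They change weights by
\begin{equation}\label{eq:twistwt}
\gamma\colon(j,\Delta)\mapsto(-j,\Delta),\qquad
\sigma^\ell\colon(j,\Delta)\mapsto(j+\kappa\ell,\ \Delta+j\ell+\tfrac12\kappa\ell^2).
\end{equation}
The formulae also show that an untwisted module $\cM$ is highest-weight if and only if the twisted module $\sigma^{1/2}(\cM)$ is.

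\section{Identifying twisted modules}\label{sec:zhu}

\subsection{The twisted Zhu algebra}

The \emph{top space} of a module is its subspace of minimal conformal weight. By \eqref{eq:cr}, the zero modes act on the top space of a twisted module through the algebra $\mathsf{Z}$ generated by $J$, $G^\pm$ and a central element $L$, subject to
\[
[J,G^\pm]=\pm G^\pm,\qquad[G^+,G^-]=3J^2+p+\tfrac14,\qquad\text{where }p=-tL-\tfrac18(2t^2-7t+8).
\]
This is a Smith algebra \cite{Smi} with a central parameter, as noted in \cite{Ara13}.

\begin{theorem}[\cite{Zhu,DLM,DSK}]\label{thm:zhu}
The twisted Zhu algebra $\mathsf{A}$ of $\SBP$ is a quotient of $\mathsf{Z}$, and it acts on the top space of any twisted $\SBP$-module whose conformal weights are bounded below. Every $\mathsf{A}$-module $N$ on which $L$ is a scalar is the top space of a twisted $\SBP$-module $\Ind N$ that is generated by $N$ and has no nonzero submodule meeting $N$ trivially. This gives a bijection between simple $\mathsf{A}$-modules and simple twisted $\SBP$-modules with conformal weights bounded below.
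\end{theorem}

As $\Ind N$ is spanned by monomials in the negative modes of the generators applied to $N$, it is a weight module if $N$ is. Simple twisted relaxed highest-weight modules with finite-dimensional weight spaces thus correspond to simple weight $\mathsf{A}$-modules.

\subsection{Cubics}

Put $f(y)=y^3+py$. Then $[G^+,G^-]=f(J+\frac12)-f(J-\frac12)$, so we may define
\[
q=-G^-G^+-f(J+\tfrac12)=-G^+G^--f(J-\tfrac12).
\]
Comparing the two expressions shows that $q$ commutes with $G^\pm$, so it is central. If $p$ and $q$ act on a module as scalars, then we say that the module \emph{has cubic} $F(y)=y^3+py+q\in\CC[y]$. Such modules are the modules of a quotient $\mathsf{Z}_F$ of $\mathsf{Z}$ in which
\begin{equation}\label{eq:gwa}
G^-G^+=-F(J+\tfrac12),\qquad G^+G^-=-F(J-\tfrac12).
\end{equation}
In particular, $\mathsf{Z}_F$ is spanned by the elements $g(J)(G^\pm)^n$ with $g\in\CC[y]$ and $n\ge0$. Conjugation replaces $F$ by $F^*(y)=-F(-y)$.

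For $[j]\in\CC/\ZZ$, define $\mathsf{Z}_F$-modules $R^\pm_{[j],F}$ with basis $\{w_i:i\in[j]\}$ by
\begin{equation}\label{eq:dense}
Jw_i=iw_i,\qquad G^\pm w_i=w_{i\pm1},\qquad G^\mp w_i=-F(i\mp\tfrac12)w_{i\mp1}.
\end{equation}
If $F$ has no root in $[j+\frac12]$, then these two modules are simple and isomorphic, and we write $R_{[j],F}$ for either.

\begin{proposition}\label{prop:simple}
Every simple weight $\mathsf{Z}$-module has a cubic $F$ and is highest-weight, lowest-weight or one of the $R_{[j],F}$. The simple highest-weight modules with cubic $F$ correspond to the roots $\xi$ of $F$. The module with \emph{marked root} $\xi$ has highest charge $\xi-\frac12$. Its dimension is the least $n\ge1$ with $F(\xi-n)=0$, and is infinite if there is no such $n$.
\end{proposition}

\begin{proof}
The cubic exists by Schur's lemma. The module is then spanned by the $(G^\pm)^nw$, for any nonzero weight vector $w$. If $G^+$ and $G^-$ both act injectively, then \eqref{eq:gwa} identifies it with some $R_{[j],F}$. Otherwise, it is highest- or lowest-weight. If $G^+w=0$ and $w$ has charge $\xi-\frac12$, then \eqref{eq:gwa} gives $F(\xi)=0$ and $G^+(G^-)^nw=-F(\xi-n)(G^-)^{n-1}w$, whence the dimension. Every root occurs, because $R^+_{[\xi-1/2],F}$ modulo the submodule generated by $w_{\xi+1/2}$ contains such a vector $w$.
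\end{proof}

\begin{lemma}\label{lem:faithful}
An infinite-dimensional weight module with cubic $F$ is faithful over $\mathsf{Z}_F$. Hence, if one such module is an $\mathsf{A}$-module, then so is every module with cubic $F$.
\end{lemma}

\begin{proof}
The annihilator is stable under $[J,-]$, so it is spanned by elements $g(J)(G^\pm)^n$. Multiplying one of these on the right by $(G^\mp)^n$ gives $g(J)$ times a nonzero polynomial in $J$, by \eqref{eq:gwa}. Since $J$ has infinitely many eigenvalues, $g=0$. If the module is an $\mathsf{A}$-module, it follows that the kernel of $\mathsf{Z}\to\mathsf{A}$ maps to zero in $\mathsf{Z}_F$.
\end{proof}

\section{Lifting simple highest-weight modules}\label{sec:lift}

\subsection{Minimal quantum hamiltonian reduction}

Let $\alpha_0,\alpha_1,\alpha_2$ be the simple roots of $\aslt$, with sum $\delta$, and let $\theta=\alpha_1+\alpha_2$. Choose positive root vectors $e^\alpha$ of $\slt$ with $[e^{\alpha_1},e^{\alpha_2}]=e^\theta$. The ghost superalgebra $\mathsf{G}$ is generated by three fermionic pairs $(b^\alpha,c^\alpha)$, one for each positive root, and one bosonic pair $(\phi^1,\phi^2)$. Fields from different pairs supercommute. Following \cite{KRW}, $H^0(\cM)$ is the degree-zero cohomology of $\cM\otimes\mathsf{G}$ with respect to the residue $d$ of the field
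\[
\sum_\alpha e^\alpha(z)c^\alpha(z)+c^\theta(z)+\Phi(z),\qquad
\Phi=\phi^1c^{\alpha_1}+\phi^2c^{\alpha_2}+b^\theta c^{\alpha_2}c^{\alpha_1}.
\]
The signs here will play no role. We have $H^0(\Uaff)=\UBP$. If $\cM$ is a module over a quotient $\mathsf{V}$ of $\Uaff$, then $\UBP$ acts on $H^0(\cM)$ through $H^0(\mathsf{V})$, by the rule $[a](z)[m]=[a(z)m]$.

Let $\cK_\lambda$ be the Verma module covering $\cL_\lambda$. We use the shifted labels $x_i=\lambda_i+1$, whose sum is $t$.

\begin{theorem}[{\cite[Thm.~6.3]{KW04}, \cite[Cor.~6.7.3 and Thm.~6.7.4]{Ara05}}]\label{thm:qhr}
The functor $H^0$ is exact on the level-$\kk$ category $\mathscr{O}$ of $\aslt$. It sends $\cK_\lambda$ to the Verma module of $\UBP$ with highest weight
\begin{equation}\label{eq:hw}
j=\frac{x_1-x_2}3,\qquad\Delta=\frac{x_0^2+3j^2-(t-2)^2}{4t}.
\end{equation}
It sends $\cL_\lambda$ to $0$ if $\lambda_0\in\NN$, and to $\cH_{j,\Delta}$ otherwise.
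\end{theorem}

The pair $(j,\Delta)$ is arbitrary, and it determines $\lambda$ up to the shifted reflection
\begin{equation}\label{eq:w0}
w_0\colon(x_0,x_1,x_2)\mapsto(-x_0,\ x_1+x_0,\ x_2+x_0).
\end{equation}
Since $\pm x_0$ cannot both be positive integers, every $\cH_{j,\Delta}$ is $H^0(\cL_\lambda)$ for some $\lambda$ with $\lambda_0\notin\NN$. The last sentence of Main Theorem~\ref{m1} thus follows from the equivalence stated there. Moreover, $H^0(\Saff)=\SBP$ for $\kk\notin\NN$, because it is a simple quotient of $\UBP$. This gives the ``if'' half of the equivalence.

\subsection{The proof}

Let $\kk,\lambda_0\notin\NN$ and suppose that $\cM=\cL_\lambda$ is not an $\Saff$-module. We must show that $H^0(\cM)$ is not a $\SBP$-module. Let $\mathsf{V}$ be the quotient of $\Uaff$ that acts faithfully on $\cM$. The kernel of $\mathsf{V}\to\Saff$ is nonzero, so it contains a singular vector $\chi$, and $\chi(z)\ne0$ on $\cM$. Let $T\subset\mathsf{V}$ be the $\slt$-module generated by $\chi$. All positive modes kill $T$, so
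\begin{equation}\label{eq:primary}
[y_m,a_n]=(y_0a)_{m+n}\qquad(y\in\slt,\ a\in T,\ m,n\in\ZZ).
\end{equation}

Grade $\cM$ by \emph{depth}, giving the weight space $\lambda-n_0\alpha_0-n_1\alpha_1-n_2\alpha_2$ depth $n_2\ge0$. Let $N$ be the subspace of depth zero. If $a$ lies in $\slt$ or $T$ and has weight $m_1\alpha_1+m_2\alpha_2$, then $a_n$ has weight $m_1\alpha_1+m_2\alpha_2+n\delta$ and so lowers the depth by $m_2+n$. Exactly one of its modes preserves the depth, namely $\tilde a=a_{-m_2}$. We extend $a\mapsto\tilde a$ linearly and single out four operators on $N$:
\[
P=\tilde e^{\alpha_1}=e^{\alpha_1}_0,\qquad
Q=\tilde e^{\alpha_2}=e^{\alpha_2}_{-1},\qquad
E=\tilde e^{\theta}=e^\theta_{-1},\qquad
X=\tilde\chi.
\]
We have $[P,Q]=E$, and all other pairs commute. For $X$, this follows from \eqref{eq:primary} because $\chi$ is singular.

The first lemma is the usual Zhu algebra argument \cite{FZ}, applied to the depth grading.

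\begin{lemma}\label{lem:one}
$XN\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:primary}, the $a\in T$ with $\tilde aN=0$ form an $\slt$-submodule. If $XN=0$, then this submodule is $T$. The span $\widehat T$ of all modes of elements of $T$ then maps $N$ into positive depth. Now, $\cM=U_+N$, where $U_+$ is the unital algebra generated by the depth-raising modes of $\aslt$. By \eqref{eq:primary} again, $\widehat T\cM$ is a submodule of $\cM$ contained in $U_+\widehat TN$. It lies in positive depth, so it is zero because $\cM$ is simple. This contradicts $\chi(z)\ne0$.
\end{proof}

\begin{lemma}\label{lem:two}
There exists $m\in N$ with $Pm=0$ and $Xm\notin QN+(E+1)N$.
\end{lemma}

\begin{proof}
The operator $E$ is the Chevalley generator of weight $-\alpha_0$. Its adjoint action is locally nilpotent, so the vectors killed by some power of $E$ form a submodule of $\cM$. This submodule omits the highest-weight vector, as $\lambda_0\notin\NN$. Hence, $E$ is injective and $N$ embeds in the localisation $\overline N=N[E^{-1}]$, on which $P$, $Q$ and $X$ still act.

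Let $K$ be the kernel of $P$ on $\overline N$. On $K$, we have $P^rQ^r=r!\,E^r$, so $\ker P^{r+1}=\ker P^r\oplus Q^rK$. Since $P$ is locally nilpotent,
\begin{equation}\label{eq:svn}
\overline N=\bigoplus_{r\ge0}Q^rK=K\oplus Q\overline N.
\end{equation}
As $X$ is nonzero and commutes with $Q$, there is a weight vector $m\in K$ with $Xm\ne0$. After multiplying by a power of $E$, we may assume that $m\in N$. Note that $Xm$ is a weight vector in $K$.

Suppose that $Xm\in QN+(E+1)N$. Projecting onto $K$ in \eqref{eq:svn} gives $Xm=(E+1)n$ for some nonzero $n\in K$. If the conformal weights occurring in $n$ range from $h$ to $h'$, then $(E+1)n$ has nonzero components of conformal weights $h$ and $h'+1$. It is therefore not a weight vector, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\vac$ be the vacuum of $\mathsf{G}$ and let $m\in N$. If $Pm=0$, then $m\otimes\vac$ is closed. If $m\otimes\vac$ is exact, then $m\in QN+(E+1)N$.
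\end{lemma}

\begin{proof}
Expand ghost fields as $A(z)=\sum_nA_{(n)}z^{-n-1}$, so that
\begin{equation}\label{eq:d}
d=\sum_\alpha\sum_{n\in\ZZ}\bigl(e^\alpha_n+\delta_{\alpha,\theta}\delta_{n,-1}\bigr)\otimes c^\alpha_{(-n-1)}+1\otimes\Phi_{(0)}.
\end{equation}
Let $\covac\colon\mathsf{G}\to\CC$ take the coefficient of the vacuum in the monomial basis. For the ghost generators, $A_{(n)}\vac=0$ if $n\ge0$ and $\covac A_{(n)}=0$ if $n<0$. Each monomial in $\Phi_{(0)}$ is a product of supercommuting modes, at least one of each kind. Thus, $\Phi_{(0)}\vac=0$ and $\covac\Phi_{(0)}=0$.

Only the terms of \eqref{eq:d} with $n\ge0$ therefore contribute to $d(m\otimes\vac)$. These $e^\alpha_n$ all lower the depth, except for $P$, which proves the first claim. Next, let $\pi\colon\cM\to N$ be the projection onto depth zero. Only the terms with $n<0$ contribute to $(\pi\otimes\covac)\circ d$. These $e^\alpha_n$ all raise the depth, except for $Q$ and $E$. The map $\pi\otimes\covac$ thus sends exact vectors into $QN+(E+1)N$, and it sends $m\otimes\vac$ to $m$.
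\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m1}]
Since $e^\alpha_n\chi=0$ for all $n\ge0$, the same computation shows that $\chi\otimes\vac$ is closed. Its class lies in the kernel of $H^0(\mathsf{V})\to H^0(\Saff)=\SBP$. As $\UBP\to H^0(\mathsf{V})$ is surjective by exactness, this class is the image of an element of the maximal ideal of $\UBP$. Take $m$ as in Lemma~\ref{lem:two}. By Lemma~\ref{lem:three}, $m\otimes\vac$ is closed and $Xm\otimes\vac$ is not exact. But $[Xm\otimes\vac]$ is a coefficient of
\[
[\chi\otimes\vac](z)\,[m\otimes\vac]=[\chi(z)m\otimes\vac].
\]
The maximal ideal of $\UBP$ therefore acts nontrivially on $H^0(\cM)$.
\end{proof}

\section{Modules of the simple admissible-level algebras}\label{sec:class}

\subsection{Admissible weights}

From here on, $t=\uu/\vv$ with $\uu\ge3$ and $\vv\ge2$ coprime. Write $w_\beta\cdot{}$ for the shifted reflection in a real root $\beta$, and $w_i=w_{\alpha_i}$. The \emph{admissible} weights \cite{KW88,KW89} are the $\lambda=\lambda^I-t\lambda^F$ with $\lambda^I\in\mathsf{P}^{\uu-3}$ and $\lambda^F\in\mathsf{P}^{\vv-1}$, together with the $w_1\cdot\lambda$ for those $\lambda$ with $\lambda^F_1\ne0$. They are regular dominant: $\langle\lambda+\rho,\beta^\vee\rangle\notin\ZZ_{\le0}$ for every positive real root $\beta$.

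\begin{theorem}\label{thm:adm}
\leavevmode
\begin{enumerate}
\item \cite[Main Thm.]{Ara16} $\cL_\lambda$ is an $\Saff$-module if and only if $\lambda$ is admissible.
\item \cite[Cor.~1]{KW88} If $\lambda$ is admissible, then the maximal submodule of $\cK_\lambda$ is generated by singular vectors of weights $w_\beta\cdot\lambda$, where $\beta$ runs over the simple roots of the integral root system of $\lambda$.
\end{enumerate}
\end{theorem}

We shall often use the fact that, for $n\in\ZZ$, $tn$ is an integer only if $\vv$ divides $n$.

\subsection{Highest-weight modules}

\begin{proof}[Proof of Main Theorem~\ref{m2}(a)]
By Main Theorem~\ref{m1} and Theorem~\ref{thm:adm}(a), the simple untwisted highest-weight $\SBP$-modules are the $H^0(\cL_\lambda)$ with $\lambda$ admissible and $\lambda_0\notin\NN$. An admissible weight $\lambda^I-t\lambda^F$ meets the last condition exactly when it lies in $\Sigma$. An admissible weight $w_1\cdot\lambda$ has the same $(j,\Delta)$ as $w_0w_1\cdot\lambda=\tau\lambda$, which lies in $\Sigma$. So $\Sigma$ accounts for all the modules.

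If two distinct elements of $\Sigma$ gave the same module, they would be $\lambda$ and $\mu=w_0\cdot\lambda$. Reading \eqref{eq:w0} modulo $\ZZ$ gives $\mu^F_0=\vv-\lambda^F_0$ and $\mu^F_1=\lambda^F_0+\lambda^F_1$. Their sum exceeds $\vv-1$, which is impossible. The twisted statement follows by applying $\sigma^{1/2}$.
\end{proof}

The first half of the next proof is a variant of the linkage argument in \cite{FKR}, which follows \cite{Ara15}.

\begin{proof}[Proof of Main Theorem~\ref{m2}(b)]
It suffices to treat untwisted modules. By part (a), a highest-weight $\SBP$-module $\cM$ is a quotient of $H^0(\cK_\lambda)$ for some $\lambda\in\Sigma$. By Theorem~\ref{thm:adm}(b) and exactness, its maximal submodule is a sum of quotients of the Verma modules $H^0(\cK_\nu)$ with $\nu=w_\beta\cdot\lambda$. Here $\nu_0\notin\ZZ$, because $\nu-\lambda$ lies in the root lattice. If one of these quotients were nonzero, then $H^0(\cL_\nu)$ would be a $\SBP$-module, so $\nu$ would be admissible by Main Theorem~\ref{m1} and Theorem~\ref{thm:adm}(a). But $\langle\nu+\rho,\beta^\vee\rangle$ is a negative integer. Hence, $\cM$ is simple.

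Every nonzero subquotient of a $\SBP$-module in $\mathscr{O}$ contains a highest-weight vector. There are finitely many highest weights and the weight spaces are finite-dimensional, so the module has finite length. It remains to split each extension $0\to\cH_\mu\to\cM\to\cH_\lambda\to0$ in $\mathscr{O}$. Taking contragredient duals if necessary, we may assume that the minimal conformal weight of $\cH_\lambda$ is at most that of $\cH_\mu$. A weight vector lifting the highest-weight vector of $\cH_\lambda$ is then itself highest-weight. It generates a simple submodule, which splits the sequence.
\end{proof}

To describe the twisted modules, define $\xi(\lambda)=(\xi_1,\xi_2,\xi_3)$ and $F_\lambda$ by
\[
\xi_1-\xi_2=x_1,\qquad\xi_2-\xi_3=x_0,\qquad\xi_1+\xi_2+\xi_3=0,\qquad F_\lambda(y)=(y-\xi_1)(y-\xi_2)(y-\xi_3).
\]
In these coordinates, the operations \eqref{eq:ops} become signed permutations:
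\begin{equation}\label{eq:perm}
\xi(\tau\lambda)=(\xi_2,\xi_3,\xi_1),\qquad
\xi(\lambda')=(-\xi_2,-\xi_1,-\xi_3),\qquad
\xi(\lambda^*)=(-\xi_1,-\xi_3,-\xi_2).
\end{equation}

\begin{proposition}\label{prop:top}
For $\lambda\in\Sigma$, the top space of $\cH^\tw_\lambda$ has cubic $F_\lambda$ and marked root $\xi_1$. If $\lambda^F_1=0$, then its dimension is $x_1=\lambda^I_1+1$. If $\lambda\in\Gamma$, then it is infinite-dimensional and the three roots are distinct modulo $\ZZ$.
\end{proposition}

\begin{proof}
The charge in \eqref{eq:hw} is $\xi_1-\frac t3$. By \eqref{eq:twistwt}, the highest weight of $\cH^\tw_\lambda$ is therefore
\begin{equation}\label{eq:twhw}
j^\tw=\xi_1-\frac12,\qquad\Delta^\tw=\frac{3\xi_1^2+x_0^2}{4t}-\frac{2t^2-7t+8}{8t}.
\end{equation}
Hence, $p$ acts as $-\frac14(3\xi_1^2+x_0^2)=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1$. The cubic of the top space thus differs from $F_\lambda$ by a constant, and both vanish at $\xi_1$. The differences of the roots are $x_0$, $x_0+x_1$ and $x_1$. The first two are not integers, since $1\le\lambda^F_0\le\lambda^F_0+\lambda^F_1\le\vv-1$. The third is an integer exactly when $\lambda^F_1=0$. Now apply Proposition~\ref{prop:simple}.
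\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m2}(c) and (d)]
Exchanging $x_1$ and $x_2$ in \eqref{eq:hw} negates $j$ and fixes $\Delta$, which identifies $\gamma(\cH_\lambda)$. The module $\gamma(\cH^\tw_\lambda)$ is highest-weight exactly when the top space of $\cH^\tw_\lambda$ has a lowest weight, that is when $\lambda^F_1=0$. The lowest charge is then $\xi_2+\frac12$. The conjugate thus has cubic $F_\lambda^*$ and marked root $-\xi_2$, so it is $\cH^\tw_{\lambda'}$ by \eqref{eq:perm}. This proves (c). Part (d) follows from (c), because
\[
\sigma(\cH_\lambda)\cong\gamma^{-1}\sigma^{-1/2}\gamma(\cH^\tw_\lambda)\qquad\text{and}\qquad\sigma(\cH^\tw_\lambda)\cong\sigma^{1/2}\sigma(\cH_\lambda).\qedhere
\]
\end{proof}

\subsection{Simple relaxed highest-weight modules}

\begin{proof}[Proof of Main Theorem~\ref{m3}]
We go through the three cases of Proposition~\ref{prop:simple}. The simple highest-weight $\mathsf{A}$-modules are the top spaces of the $\cH^\tw_\lambda$, with $\lambda\in\Sigma$. The simple lowest-weight ones are their conjugates, and these are new exactly when $\lambda\in\Gamma$.

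Any cubic $F$ has an infinite-dimensional simple highest-weight module, obtained by marking a root of least real part. By Lemma~\ref{lem:faithful}, $R_{[j],F}$ is an $\mathsf{A}$-module if and only if this module is. By Proposition~\ref{prop:top} and Lemma~\ref{lem:faithful}, this happens if and only if $F=F_\lambda$ for some $\lambda\in\Gamma$. The remaining simple modules are therefore
\[
\cR_{[j],\lambda}=\Ind R_{[j],F_\lambda},\qquad\lambda\in\Gamma,\quad[j]\ne[\xi_1-\tfrac12],\ [\xi_2-\tfrac12],\ [\xi_3-\tfrac12].
\]
By \eqref{eq:perm}, the weights $\lambda$, $\tau\lambda$ and $\tau^2\lambda$ share the cubic $F_\lambda$ and mark its three roots in turn. These roots are distinct modulo $\ZZ$, so the action is free and there are exactly three excluded cosets. A cubic and a marked root determine a simple highest-weight module, hence at most one element of $\Sigma$. No other weight in $\Gamma$ can therefore have cubic $F_\lambda$. This proves (a) and (b).

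Conjugation negates charges and replaces $F_\lambda$ by $F_\lambda^*=F_{\lambda^*}$. Finally, the charges of $R_{[j],F}$ are unbounded in both directions, so \eqref{eq:twistwt} shows that the conformal weights of $\sigma^\ell(\cR_{[j],\lambda})$ are not bounded below when $\ell\ne0$. This proves (c).
\end{proof}

\subsection{Nonsimple relaxed highest-weight modules}

\begin{proof}[Proof of Main Theorem~\ref{m4}]
Here $j=\xi_1-\frac12$. By Lemma~\ref{lem:faithful}, $R^\pm_{[j],F_\lambda}$ is an $\mathsf{A}$-module, so we may set $\cR^\pm_{[j],\lambda}=\Ind R^\pm_{[j],F_\lambda}$. The only root of $F_\lambda$ in $[j+\frac12]$ is $\xi_1$. Exactly one coefficient in \eqref{eq:dense} therefore vanishes: we have $G^-w_{j+1}=0$ in $R^+$ and $G^+w_j=0$ in $R^-$.

It follows that $w_j$ generates $\cR^+_{[j],\lambda}$ and that $w_{j+1}$ generates a proper submodule. This submodule is the conjugate of a highest-weight module whose top space has cubic $F_\lambda^*$ and marked root $-\xi_1$. The quotient is a highest-weight module whose top space has cubic $F_\lambda$ and marked root $\xi_1$. Both are simple, by Main Theorem~\ref{m2}(b), so they are $\gamma(\cH^\tw_{\lambda^*})$ and $\cH^\tw_\lambda$. The sequence does not split, because $G^+_0$ is injective on the top space. For $\cR^-_{[j],\lambda}$, exchange the roles of $w_j$ and $w_{j+1}$ and of $G^+$ and $G^-$. Lastly, $\Gamma$ is nonempty whenever $\vv\ge3$.
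\end{proof}

\section{An example}\label{sec:ex}

Take $(\uu,\vv)=(3,4)$, so $\kk=-\frac94$ and $\lambda^I=[0,0,0]$. Then $\Sigma$ has six elements and $\Gamma$ is the single orbit with $\lambda^F=[1,1,1]$, $[2,1,0]$ and $[1,2,0]$. The first of these has $x_0=x_1=x_2=\frac14$, hence $\xi=(\frac14,0,-\frac14)$. There is thus one relaxed family, with cubic $y^3-\frac1{16}y$. By \eqref{eq:twhw}, its top spaces have conformal weight $-\frac9{16}$ and the excluded cosets are $[-\frac14]$, $[-\frac12]$ and $[-\frac34]$. This matches \cite[Sec.~5]{FKR}. In general, the parameter $\omega$ that labels the families in that paper is $2\xi_1\xi_2\xi_3$.

\begin{thebibliography}{99}

\bibitem{Pol} A~Polyakov. Gauge transformations and diffeomorphisms. \emph{Int. J. Mod. Phys.}, A5:833--842, 1990.

\bibitem{Ber} M~Bershadsky. Conformal field theories via Hamiltonian reduction. \emph{Comm. Math. Phys.}, 139:71--82, 1991.

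\bibitem{KRW} V~Kac, S~Roan and M~Wakimoto. Quantum reduction for affine superalgebras. \emph{Comm. Math. Phys.}, 241:307--342, 2003.

\bibitem{Ara13} T~Arakawa. Rationality of Bershadsky--Polyakov vertex algebras. \emph{Comm. Math. Phys.}, 323:627--633, 2013.

\bibitem{AK} D~Adamovi\'c and A~Kontrec. Classification of irreducible modules for Bershadsky--Polyakov algebra at certain levels. arXiv:1910.13781.

\bibitem{FKR} Z~Fehily, K~Kawasetsu and D~Ridout. Classifying relaxed highest-weight modules for admissible-level Bershadsky--Polyakov algebras. \emph{Comm. Math. Phys.}, 385:859--904, 2021. arXiv:2007.03917.

\bibitem{AKR} D~Adamovi\'c, K~Kawasetsu and D~Ridout. Weight module classifications for Bershadsky--Polyakov algebras. \emph{Commun. Contemp. Math.}, 2024. arXiv:2303.03713.

\bibitem{ACG} D~Adamovi\'c, T~Creutzig and N~Genra. Relaxed and logarithmic modules of $\widehat{\mathfrak{sl}_3}$. arXiv:2110.15203.

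\bibitem{Ara15} T~Arakawa. Rationality of W-algebras: principal nilpotent cases. \emph{Ann. Math.}, 182:565--604, 2015.

\bibitem{AvE} T~Arakawa and J~van Ekeren. Rationality and fusion rules of exceptional W-algebras. arXiv:1905.11473.

\bibitem{Bav} V~Bavula. Generalized Weyl algebras and their representations. \emph{St. Petersburg Math. J.}, 4:71--92, 1993.

\bibitem{Hod} T~Hodges. Noncommutative deformations of type-$A$ Kleinian singularities. \emph{J. Algebra}, 161:271--290, 1993.

\bibitem{Pre} A~Premet. Enveloping algebras of Slodowy slices and the Joseph ideal. \emph{J. Eur. Math. Soc.}, 9:487--543, 2007.

\bibitem{Liu} G~Liu. Root vector localization and minimal nilpotent finite $W$-algebras. arXiv:2611.05855.

\bibitem{Sem} A~Semikhatov. Inverting the Hamiltonian reduction in string theory. arXiv:hep-th/9410109.

\bibitem{Ada} D~Adamovi\'c. Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$. \emph{Comm. Math. Phys.}, 366:1025--1067, 2019.

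\bibitem{Li} H~Li. The physics superselection principle in vertex operator algebra theory. \emph{J. Algebra}, 196:436--457, 1997.

\bibitem{Smi} S~Smith. A class of algebras similar to the enveloping algebra of $sl(2)$. \emph{Trans. Amer. Math. Soc.}, 322:285--314, 1990.

\bibitem{Zhu} Y~Zhu. Modular invariance of characters of vertex operator algebras. \emph{J. Amer. Math. Soc.}, 9:237--302, 1996.

\bibitem{DLM} C~Dong, H~Li and G~Mason. Twisted representations of vertex operator algebras. \emph{Math. Ann.}, 310:571--600, 1998.

\bibitem{DSK} A~De Sole and V~Kac. Finite vs affine W-algebras. \emph{Jpn. J. Math.}, 1:137--261, 2006.

\bibitem{KW04} V~Kac and M~Wakimoto. Quantum reduction and representation theory of superconformal algebras. \emph{Adv. Math.}, 185:400--458, 2004.

\bibitem{Ara05} T~Arakawa. Representation theory of superconformal algebras and the Kac--Roan--Wakimoto conjecture. \emph{Duke Math. J.}, 130:435--478, 2005.

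\bibitem{FZ} I~Frenkel and Y~Zhu. Vertex operator algebras associated to representations of affine and Virasoro algebras. \emph{Duke Math. J.}, 66:123--168, 1992.

\bibitem{KW88} V~Kac and M~Wakimoto. Modular invariant representations of infinite-dimensional Lie algebras and superalgebras. \emph{Proc. Nat. Acad. Sci. USA}, 85:4956--4960, 1988.

\bibitem{KW89} V~Kac and M~Wakimoto. Classification of modular invariant representations of affine algebras. In \emph{Infinite-Dimensional Lie Algebras and Groups}, pages 138--177. World Scientific, 1989.

\bibitem{Ara16} T~Arakawa. Rationality of admissible affine vertex algebras in the category $\mathcal{O}$. \emph{Duke Math. J.}, 165:67--93, 2016.

\end{thebibliography}

\end{document}
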